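\documentclass[12pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\eps}{\varepsilon}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\sP}{\mathscr P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title{A short proof that ASEP($q,j$) converges\\ to the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Corwin, Shen and Tsai that weakly
asymmetric ASEP($q,j$) converges to the Cole--Hopf solution of the KPZ
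equation. The ``key estimate'' of Bertini and Giacomin is replaced by the
product rule, applied to the G\"artner transform at two neighboring sites.
\end{abstract}

\section{Introduction}

This paper gives a new proof of the result of Corwin, Shen and Tsai
\cite{CST} that the height function of the exclusion process ASEP($q,j$) of
\cite{CGRS} converges, when the asymmetry is weak, to the KPZ equation
\[
  \partial_T H=\tfrac12\partial_X^2H+\tfrac12(\partial_XH)^2+\dot W ,
\]
driven by a space-time white noise $\dot W$. The equation is understood in
the Cole--Hopf sense: $H=\log\sZ$, where $\sZ$ solves the stochastic heat
equation (SHE)
\begin{equation}\label{e:SHE}
  \partial_T\sZ=\tfrac12\partial_X^2\sZ+\sZ\dot W .
\end{equation}

For ordinary ASEP, which is the case $j=\frac12$, the result is due to
Bertini and Giacomin \cite{BG} near equilibrium and to Amir, Corwin and
Quastel \cite{ACQ} for step initial data. These works and \cite{CST} start
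from the G\"artner transform \cite{Ga}, an exponential $Z$ of the height
function that solves a discrete SHE. The main difficulty is that the bracket
of the noise contains, besides the expected term $Z^2$, a term
$\nabla^+Z\,\nabla^-Z$ of the same size, which vanishes only after averaging.

This term has been treated in three ways. The ``key estimate'' of
\cite{BG,CST} bounds its conditional expectation. It combines a cancellation
in the heat kernel with weighted gradient bounds and H\"older estimates, and
then iterates an integral inequality. Dembo and Tsai \cite{DT}, following a
sketch of Quastel \cite{Qu}, use the one-block and two-blocks estimates of
hydrodynamic theory; see also \cite{Ya}. Corwin, Ghosal, Shen and Tsai
\cite{CGST}, who treat ASEP and the six vertex model, use two-particle
duality and a steepest descent analysis of Bethe ansatz formulas; see also
\cite{Lin}.

There are also routes to the KPZ equation that do not pass through this
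bracket. They include energy solutions for stationary systems \cite{GJ,GP},
regularity structures for ASEP \cite{HMW}, and the characterization of the
limit by its moments, used for the averaging process in \cite{DPS}. Each of
these rests on a substantial general theory.

Our observation is that the unwanted term is, up to a discrete Laplacian,
the drift of the local observable $Q(x)=Z(x)Z(x+1)$. Since $Z(x)$ and
$Z(x+1)$ never jump together, the product rule gives, with
$G=\nabla^+Z\,\nabla^-Z$,
\[
  dQ(x)=\tfrac12\Delta Q(x)\,dt-\tfrac12\big(G(x)+G(x+1)\big)\,dt
        +d(\text{martingale}).
\]
Testing this against a smooth function and solving for $G$ shows in a few
lines that $G$ averages to zero. The only estimate needed is a fourth moment
bound on $Z$. Writing an additive functional as a martingale plus small
terms is a classical device \cite{KV}. The closest earlier idea is the use
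of the products $Z(x)Z(y)$ in \cite{CGST}. That paper analyzes the
two-particle semigroup, while we use only the equation for $Z$ itself. We
have not found the above identity used for this purpose in the literature.

\subsection{Definition of the model and the main results}

Fix $j\in\{\frac12,1,\frac32,\dots\}$. For $q\in(0,1)$ write
$[n]_q=(q^n-q^{-n})/(q-q^{-1})$.

\begin{definition}
ASEP($q,j$) is the Markov process on configurations
$\eta\in\{-j,-j+1,\dots,j\}^{\Z}$, with $j+\eta(x)$ particles at site $x$,
in which a particle moves from $x$ to $x+1$ at rate $c^+(\eta,x)$ and from
$x+1$ to $x$ at rate $c^-(\eta,x)$, where
\begin{equation}\label{e:rates}
  c^\pm(\eta,x)=\frac{q^{\eta(x)-\eta(x+1)\mp(2j+1)}}{2[2j]_q}\,
  [j\pm\eta(x)]_q\,[j\mp\eta(x+1)]_q .
\end{equation}
\end{definition}

The height function satisfies $h_t(x)-h_t(x-1)=\eta_t(x)$. The value
$h_t(x)$ goes down by one at each jump $x\to x+1$, and up by one at each
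jump $x+1\to x$. In \cite{CST} one has $h_0(0)=0$; we allow $h_0(0)$ to be
any real random variable. The G\"artner transform is
\begin{equation}\label{e:Z}
  Z_t(x)=q^{-2h_t(x)}e^{\mu t},\qquad
  \mu=\frac{[4j]_q}{2[2j]_q}-1=\frac{q^{2j}+q^{-2j}}2-1 ,
\end{equation}
extended to $x\in\R$ by linear interpolation. We work in the weakly
asymmetric scaling
\[
  q=e^{-\sqrt\eps},\qquad \delta=2j\eps,\qquad
  \cZ^\eps_T(X)=Z_{\delta^{-2}T}(\delta^{-1}X),\qquad \eps\to0 .
\]
(Our $\mu$ and $\delta$ are the $\nu\ln q$ and $\eps_j$ of \cite{CST}.)

Write $\|\cdot\|_n$ for the $L^n$ norm of a random variable. Constants $C$
and $a$ may depend on fixed data, such as $j$, exponents, the time horizon
and test functions, but not on $\eps$, $t$ or $x$. All estimates are meant
for $\eps$ below a threshold that may depend on the same fixed data.

\begin{definition}\label{d:near}
A family of initial conditions is \emph{near equilibrium} if for every
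integer $n\ge2$ and every $\alpha\in(0,\frac12)$ there are $C,a>0$ such
that, for $x,x'\in\Z$,
\[
  \|Z_0(x)\|_n\le Ce^{a\delta|x|},\qquad
  \|Z_0(x)-Z_0(x')\|_n\le C(\delta|x-x'|)^\alpha e^{a\delta(|x|+|x'|)} .
\]
\end{definition}

Let $\sP_T(X)=(2\pi T)^{-1/2}e^{-X^2/2T}$. By the solution of \eqref{e:SHE}
we mean the usual mild solution \cite{BC,BG},
\[
  \sZ_T=\sP_T*\sZ_0+\int_0^T\sP_{T-S}*(\sZ_S\,dW_S),
\]
with $W$ independent of $\sZ_0$. The space $C(\R)$ carries the topology of
locally uniform convergence, $D$ denotes Skorokhod space, and $\Rightarrow$
denotes convergence in law. The main theorem of \cite{CST} is the following.

\begin{theorem}\label{t:main}
Suppose that the initial conditions are near equilibrium and that
$\cZ^\eps_0\Rightarrow\sZ^{\rm ic}$ in $C(\R)$. Then
$\cZ^\eps\Rightarrow\sZ$ in $D([0,\infty),C(\R))$, where $\sZ$ is the
solution of the SHE started from $\sZ^{\rm ic}$.
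\end{theorem}

We also reprove its companion for the step initial condition
$h_0(x)=-j|x|$. Time zero has to be excluded here, because the limiting
initial datum is not a function.

\begin{theorem}\label{t:step}
For the step initial condition put
$\cZ^{*,\eps}=\frac1{2\sqrt\eps}\cZ^\eps$. Then, for every $\tau>0$,
$\cZ^{*,\eps}\Rightarrow\sZ^*$ in $D([\tau,\infty),C(\R))$, where $\sZ^*$
is the solution of the SHE started from a unit point mass at the origin.
\end{theorem}

\subsection{Proof of Theorems \ref{t:main} and \ref{t:step}}

The next two propositions are proved in Section~\ref{s:tight}. The H\"older
exponent in the first is not optimal, but any positive exponent suffices for
our argument.

\begin{proposition}\label{p:mom}
For near equilibrium initial conditions, $n\ge2$ and $\bar T<\infty$, there
are $C,a$ such that, for $t,t'\in[0,\delta^{-2}\bar T]$ and $x,x'\in\Z$,
\begin{align}
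  \|Z_t(x)\|_n&\le Ce^{a\delta|x|},\label{e:unif}\\
  \|Z_t(x)-Z_{t'}(x')\|_n&\le
  C\big(\delta(1+r)\big)^{1/4}e^{a\delta(|x|+|x'|)},\label{e:hold}
\end{align}
where $r=(|x-x'|^2+|t-t'|)^{1/2}$.
\end{proposition}

\begin{proposition}\label{p:tight}
For near equilibrium initial conditions, every sequence $\eps\to0$ has a
subsequence along which $\cZ^\eps$ converges in law in
$D([0,\infty),C(\R))$ to a process with continuous paths.
\end{proposition}

Theorem~\ref{t:main} follows from Proposition~\ref{p:tight} and the next
statement, which is proved in Section~\ref{s:limit}.

\begin{proposition}\label{p:limit}
Every limit $Y$ in Proposition~\ref{p:tight} has the law of the solution of
the SHE started from $Y_0$.
\end{proposition}

For step initial data we restart the process at a small positive time, as in
\cite{ACQ}, and identify the initial datum in the manner of \cite{Pa}. The
field $Z^*=\frac1{2\sqrt\eps}Z$ is the transform \eqref{e:Z} of the height
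function shifted by a constant, and the same is true of its time shifts. In
Section~\ref{s:tight} we prove the following.

\begin{proposition}\label{p:step}
Take the step initial condition. For each $\sigma\in(0,1]$, the fields
$Z^*_{\delta^{-2}\sigma}$ form a near equilibrium family. Moreover, with $C$
independent of $\sigma$ and $X$,
\begin{equation}\label{e:step}
  \limsup_{\eps\to0}\|\cZ^{*,\eps}_\sigma(X)-\sP_\sigma(X)\|_2^2
  \le C\sP_\sigma(X).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:step}]
We use two standard bounds for the SHE, valid for $T\le\bar T$:
\begin{equation}\label{e:cont}
  \|\sZ^*_T(X)-\sP_T(X)\|_2\le CT^{1/4}\sP_T(X),\qquad
  \|\sZ_T(X)\|_2\le C\big(\sP_T*\|\sZ_0\|_2\big)(X).
\end{equation}
Indeed, since $\sP_T^2=(4\pi T)^{-1/2}\sP_{T/2}$, the $k$th term of the
chaos expansion of $\sZ^*_T(X)$ has second moment
$\sqrt\pi\,(T/4)^{k/2}\sP_T(X)^2/\Gamma(\frac{k+1}2)$. Summing over $k\ge1$
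gives the first bound. The second, in which $\sZ_0$ may be signed, follows
by superposition and Minkowski's inequality.

Take any sequence $\eps\to0$. By Propositions~\ref{p:step} and
\ref{p:tight} and a diagonal argument, there is a subsequence along which
$\cZ^{*,\eps}_\sigma$ has a limit in law $U^\sigma$ in $C(\R)$ for every
$\sigma\in\{1,\frac12,\frac13,\dots\}$. By the Markov property and
Theorem~\ref{t:main}, $\cZ^{*,\eps}$ then converges on $[\sigma,\infty)$ to
the solution $\sZ^\sigma$ started from $U^\sigma$ at time $\sigma$.

Drive $\sZ^\sigma$ and $\sZ^*$ by the same noise, independent of $U^\sigma$.
Fatou's lemma, \eqref{e:step} and the first bound in \eqref{e:cont} give
\[
  \int_\R\|U^\sigma(X)-\sZ^*_\sigma(X)\|_2\,dX
  \le C\int_\R\big(\sP_\sigma^{1/2}+\sigma^{1/4}\sP_\sigma\big)\,dX
  \le C\sigma^{1/4}.
\]
By linearity and the second bound in \eqref{e:cont},
$\|\sZ^\sigma_T(X)-\sZ^*_T(X)\|_2\le C(T-\sigma)^{-1/2}\sigma^{1/4}$ for
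$\sigma<T\le\bar T$. On $[\tau,\infty)$ the subsequential limit has the law
of $\sZ^\sigma$ for every $\sigma<\tau$. Letting $\sigma\to0$ shows that it
has the finite-dimensional distributions of $\sZ^*$.
\end{proof}

\subsection{Outline}

Section~\ref{s:SHE} derives the equations for $Z(x)$ and for $Z(x)Z(x+1)$.
Section~\ref{s:tight} proves the moment bounds and tightness, and
Section~\ref{s:limit} identifies the limit. Section~\ref{s:rem} compares the
argument with the key estimate. The overall scheme is that of \cite{BG}, and
Section~\ref{s:tight} is a streamlined form of the estimates in
\cite{BG,DT,CST}. The new step consists of Proposition~\ref{p:prod} and
Lemma~\ref{l:avg}.

No result of \cite{CST} is assumed. Apart from textbook probability, the
proof of Theorem~\ref{t:main} quotes two facts, each stated where it is
used: Kunita's inequality for Poisson integrals, and the martingale
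characterization of the continuum SHE.

\section{Microscopic SHE}\label{s:SHE}

The rates \eqref{e:rates} are bounded by a constant $\bar c$, uniformly in
$\eps\le1$. We use the usual graphical construction. Let $\Pi$ be a Poisson
random measure of unit intensity on
$[0,\infty)\times\Z\times\{+,-\}\times[0,\bar c]$, independent of $h_0$. A
point $(t,x,\pm,u)$ causes the corresponding jump across the bond
$\{x,x+1\}$ if $u<c^\pm(\eta_{t-},x)$. This jump multiplies $Z(x)$ by
$q^{\pm2}$ and leaves $Z$ unchanged at all other sites. With $\widetilde\Pi$
the compensated measure, the martingale part of $Z(x)$ is therefore
\begin{equation}\label{e:M}
  M_t(x)=\sum_\pm\int_0^t\!\!\int_0^{\bar c}(q^{\pm2}-1)Z_{s-}(x)\,
  \mathbf 1_{\{u<c^\pm(\eta_{s-},x)\}}\,\widetilde\Pi(ds,x,\pm,du).
\end{equation}
For $x\ne y$ the martingales $M(x)$ and $M(y)$ have no common jumps, so
$[M(x),M(y)]=0$.

Let $\mathcal N$ be the number of points of $\Pi$ at $x$ during $(t,t']$. It
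is a Poisson variable of mean $2\bar c(t'-t)$, independent of $Z_t$, and
\begin{equation}\label{e:crude}
  \sup_{s\in[t,t']}\Big|\log\frac{Z_s(x)}{Z_t(x)}\Big|
  \le2\sqrt\eps\,\mathcal N+\mu(t'-t),\qquad 0\le\mu\le C\eps .
\end{equation}
In particular $\|\sup_{s\le t}Z_s(x)\|_n\le C_{\eps,t,n}\|Z_0(x)\|_n$. For
our initial conditions the right side grows at most exponentially in $x$,
while the discrete heat kernel decays faster than any exponential. Hence the
sums below converge, and the stochastic integrals are true martingales.

Put $\nabla^+f(x)=f(x+1)-f(x)$, $\nabla^-f(x)=f(x)-f(x-1)$ and
$\Delta=\nabla^+-\nabla^-$, and define
\[
  G_t(x)=\nabla^+Z_t(x)\,\nabla^-Z_t(x),\qquad Q_t(x)=Z_t(x)Z_t(x+1).
\]
The following computation is due to \cite{CST}. We include its proof.

\begin{proposition}\label{p:HC}
For $x\in\Z$,
\begin{align}
  dZ_t(x)&=\tfrac12\Delta Z_t(x)\,dt+dM_t(x),\label{e:dSHE}\\
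  \tfrac{d}{dt}\langle M(x)\rangle_t
  &=\delta Z_t(x)^2-\tfrac1{2j}G_t(x)+O(\delta^{3/2})Z_t(x)^2,\label{e:br}
\end{align}
where the implied constant depends only on $j$. Moreover,
\begin{equation}\label{e:size}
  |G_t(x)|+\tfrac{d}{dt}\langle M(x)\rangle_t\le C\delta Z_t(x)^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho=q^{2j}$, $A=Z(x-1)/Z(x)=q^{2\eta(x)}$ and
$B=Z(x+1)/Z(x)=q^{-2\eta(x+1)}$. Expanding the $q$-numbers in
\eqref{e:rates} gives
\[
  (q^{\pm2}-1)\,c^\pm
  =\pm\frac{(A-\rho^{\mp1})(B-\rho^{\mp1})}{2(\rho-\rho^{-1})}.
\]
These two expressions add up to $\frac12(A+B)-\frac12(\rho+\rho^{-1})$.
Adding $\mu$, we find that the drift of $Z(x)$ is
$\frac12(A+B-2)Z(x)=\frac12\Delta Z(x)$. This is \eqref{e:dSHE}.

Since $\eta$ is bounded, Taylor expansion gives
$c^\pm=\frac1{4j}(j\pm\eta(x))(j\mp\eta(x+1))+O(\sqrt\eps)$ and
$(q^{\pm2}-1)^2=4\eps+O(\eps^{3/2})$. Therefore
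\begin{align*}
  Z(x)^{-2}\tfrac d{dt}\langle M(x)\rangle
  &=\sum_\pm(q^{\pm2}-1)^2c^\pm
   =2j\eps-\tfrac{2\eps}j\,\eta(x)\eta(x+1)+O(\eps^{3/2}),\\
  Z(x)^{-2}G(x)&=(B-1)(1-A)=4\eps\,\eta(x)\eta(x+1)+O(\eps^{3/2}).
\end{align*}
Both \eqref{e:br} and \eqref{e:size} follow.
\end{proof}

\begin{proposition}\label{p:prod}
For $x\in\Z$,
\begin{equation}\label{e:prod}
\begin{split}
  dQ_t(x)={}&\tfrac12\Delta Q_t(x)\,dt
  -\tfrac12\big(G_t(x)+G_t(x+1)\big)\,dt\\
  &+Z_{t-}(x+1)\,dM_t(x)+Z_{t-}(x)\,dM_t(x+1).
\end{split}
\end{equation}
\end{proposition}

\begin{proof}
As $[M(x),M(x+1)]=0$, we have
$dQ_t(x)=Z_{t-}(x+1)\,dZ_t(x)+Z_{t-}(x)\,dZ_t(x+1)$. Insert \eqref{e:dSHE}
and use the discrete Leibniz rule
\[
  g\,\Delta f+f\,\Delta g
  =\Delta(fg)-\nabla^-f\,\nabla^-g-\nabla^+f\,\nabla^+g
\]
with $f=Z_t$ and $g=Z_t(\cdot+1)$. At the site $x$, the last two products
equal $G_t(x)$ and $G_t(x+1)$.
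\end{proof}

\section{Tightness, proof of Propositions \ref{p:mom}, \ref{p:tight} and
\ref{p:step}}\label{s:tight}

Let $R_t$ be the random walk on $\Z$ with generator $\frac12\Delta$ started
at $0$. Let $p_t$ be its law, and set $p_t=0$ for $t<0$. Duhamel's formula
turns \eqref{e:dSHE} into
\begin{equation}\label{e:mild}
  Z_t=I_t+J_t,\qquad I_t=p_t*Z_0,\qquad
  J_t(x)=\int_0^t\sum_yp_{t-s}(x-y)\,dM_s(y).
\end{equation}
Throughout this section $n\ge2$ and $\bar T$ are fixed, $t$ and $t'$ lie in
$[0,\delta^{-2}\bar T]$, and
\[
  m_t(x)=\|Z_t(x)\|_n^2 .
\]

\begin{lemma}\label{l:heat}
For $a\ge0$, and with $r$ as in Proposition~\ref{p:mom},
\begin{gather}
  p_t(x)\le C(1+t)^{-1/2},\qquad
  (p_t*e^{a\delta|\cdot|})(x)\le Ce^{a\delta|x|},\label{e:heat1}\\
  \int_\R\sum_y\big(p_{t-s}(x-y)-p_{t'-s}(x'-y)\big)^2\,ds\le Cr .
  \label{e:heat2}
\end{gather}
\end{lemma}

\begin{proof}
The Fourier transform of $p_t$ is $e^{-t\omega(k)}$, where
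$\omega(k)=1-\cos k$ lies between $2k^2/\pi^2$ and $k^2/2$ on $[-\pi,\pi]$.
Fourier inversion gives the first bound. The second follows from
$\E e^{\pm a\delta R_t}=e^{t(\cosh(a\delta)-1)}\le C$. By Parseval's
identity, the left side of \eqref{e:heat2} equals
\[
  \frac1{2\pi}\int_{-\pi}^\pi
  \frac{1-e^{-|t-t'|\omega(k)}\cos(k(x-x'))}{\omega(k)}\,dk .
\]
The numerator is at most $\min(2,k^2r^2/2)$, so this is at most
$C\int_\R\min(k^{-2},r^2)\,dk\le Cr$.
\end{proof}

For a function $g\ge0$ on $[0,\infty)\times\Z$, put
\[
  \tn g=\int_0^\infty\sum_yg_s(y)\,ds+\sup_{s,y}g_s(y).
\]
The supremum accounts for the jumps in the next lemma.

\begin{lemma}\label{l:mart}
For deterministic $f$ with $\tn{f^2m}<\infty$,
\[
  \Big\|\int_0^\infty\sum_yf_s(y)\,dM_s(y)\Big\|_n^2\le C\delta\,\tn{f^2m}.
\]
\end{lemma}

\begin{proof}
Kunita's inequality (\cite[Theorem 4.4.23]{Ap}; see also \cite{MR}) states
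that, for $n\ge2$ and predictable $H$,
\[
  \E\Big|\int H\,d\widetilde\Pi\Big|^n
  \le C_n\,\E\Big(\int H^2\Big)^{n/2}+C_n\,\E\int|H|^n ,
\]
where the integrals on the right are taken against the intensity of $\Pi$.
By \eqref{e:M}, our integrand satisfies
$|H|\le C\sqrt\delta\,|f_s(y)|Z_{s-}(y)$. Put $g=f^2m$. By Minkowski's
inequality, the first term on the right is at most
$C\delta^{n/2}(\int\sum g)^{n/2}$. The second is at most
$C\delta^{n/2}\int\sum g^{n/2}\le C\delta^{n/2}(\sup g)^{n/2-1}\int\sum g$.
Both are bounded by $C(\delta\tn g)^{n/2}$.
\end{proof}

The next lemma covers both kinds of initial data. We use it with $\theta=0$
near equilibrium and with $\theta=\frac12$ for the step.

\begin{lemma}\label{l:gron}
Let $\theta\in\{0,\frac12\}$, let $v:\Z\to(0,\infty)$ grow at most
exponentially, and put $V_t=(1+t)^{-\theta}\,p_t*v$. If
$\|I_t(x)\|_n^2\le V_t(x)$ for all $t\le\delta^{-2}\bar T$ and $x\in\Z$,
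then $m_t(x)\le CV_t(x)$ in the same range, with $C$ independent of $v$.
\end{lemma}

\begin{proof}
For $\lambda>0$ let $K=\sup_{t,x}e^{-\lambda\delta^2t}m_t(x)/V_t(x)$. This
is finite for each $\eps$, because $m_t\le C_\eps m_0\le C_\eps v$ by
\eqref{e:crude}, while $p_t*v\ge e^{-t}v$. For $s\le t$, the first bound in
\eqref{e:heat1} and the semigroup property give
\[
  \sum_yp_{t-s}(x-y)^2m_s(y)\le CKe^{\lambda\delta^2t}V_t(x)\,\kappa(s),
\]
where
\[
  \kappa(s)=e^{-\lambda\delta^2(t-s)}
  \Big(\frac{1+t}{(1+t-s)(1+s)}\Big)^{1/2}\le1 .
\]
Since $e^{-u}\le u^{-1/4}$ and $\frac{1+t}{1+s}\le\frac ts$, we also have
\[
  \delta\int_0^t\kappa(s)\,ds
  \le\delta(\lambda\delta^2)^{-1/4}\int_0^t(t-s)^{-3/4}(t/s)^{1/2}\,ds
  \le C(\bar T/\lambda)^{1/4}.
\]
Thus \eqref{e:mild} and Lemma~\ref{l:mart} yield
$K\le2+C(\lambda^{-1/4}+\delta)K$, with $C$ independent of $\lambda$. For a
fixed large $\lambda$ and all small $\delta$ we get $K\le4$. Hence
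$m_t\le4e^{\lambda\bar T}V_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:mom}]
Take $a$ from Definition~\ref{d:near} with $\alpha=\frac14$. The
inequalities of Minkowski and Jensen give $\|I_t\|_n^2\le p_t*m_0$. So
Lemma~\ref{l:gron} applies with $\theta=0$ and $v=m_0$, and \eqref{e:unif}
follows from \eqref{e:heat1}.

We prove \eqref{e:hold} for $I$ and $J$ separately. Let $\xi=x+R_t$ and
$\xi'=x'+R_{t'}$, and let $\E_R$ average over the walk only. Then
$I_t(x)-I_{t'}(x')=\E_R[Z_0(\xi)-Z_0(\xi')]$ and $\E_R|\xi-\xi'|^2=r^2$. By
Definition~\ref{d:near}, H\"older's inequality and \eqref{e:heat1},
\[
  \|I_t(x)-I_{t'}(x')\|_n
  \le C\,\E_R\big[(\delta|\xi-\xi'|)^{1/4}e^{a\delta(|\xi|+|\xi'|)}\big]
  \le C(\delta r)^{1/4}e^{a\delta(|x|+|x'|)} .
\]
For $J$, take $f_s(y)=p_{t-s}(x-y)-p_{t'-s}(x'-y)$ in Lemma~\ref{l:mart}.
By the Cauchy--Schwarz inequality,
\[
  \|J_t(x)-J_{t'}(x')\|_n^4
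  \le C\,\big(\delta\tn{f^2}\big)\,\big(\delta\tn{f^2m^2}\big).
\]
The first factor is at most $C\delta(1+r)$, by \eqref{e:heat2} and
$|f|\le1$. For the second, \eqref{e:unif} and \eqref{e:heat1} give
$\sum_yp_{t-s}(x-y)^2m_s(y)^2\le C(1+t-s)^{-1/2}e^{4a\delta|x|}$ for
$s\le t$, and likewise for $(t',x')$. As $\delta\sqrt t\le C$ and
$\delta\sqrt{t'}\le C$, the second factor is at most
$Ce^{4a\delta(|x|+|x'|)}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:tight}]
Let $\bar Z$ agree with $Z$ at integer $(t,x)$ and be bilinear on each unit
square, and let $\bar\cZ^\eps$ be its rescaling. Fix a compact rectangle
$\mathcal K\subset[0,\infty)\times\R$. Distinct integer points have $r\ge1$,
so \eqref{e:hold} gives
\[
  \|\bar\cZ^\eps_T(X)-\bar\cZ^\eps_{T'}(X')\|_n
  \le C\big(|X-X'|^{1/4}+|T-T'|^{1/8}\big)
\]
at the grid points near $\mathcal K$, and hence on all of $\mathcal K$ by
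interpolation. Take $n>16$. Together with \eqref{e:unif}, Kolmogorov's
criterion shows that $\bar\cZ^\eps$ is tight in $C([0,\infty)\times\R)$ as
$\eps\to0$.

By \eqref{e:crude},
$\|\sup_{s\in[t,t+1]}|Z_s(x)-Z_t(x)|\,\|_8\le C\sqrt\delta\,\|Z_t(x)\|_8$.
Summing eighth powers over the $O(\delta^{-3})$ grid points near
$\mathcal K$, we get
\[
  \E\sup_{\mathcal K}|\cZ^\eps-\bar\cZ^\eps|^8
  \le C\delta^{-3}\delta^4\longrightarrow0 .
\]
So $\cZ^\eps$ converges in law whenever $\bar\cZ^\eps$ does, and to the same
limit.
\end{proof}

The remaining proof in this section is not needed for
Theorem~\ref{t:main}.

\begin{proof}[Proof of Proposition~\ref{p:step}]
Let $I$, $J$ and $m$ refer to $Z^*$, and take $\bar T=1$. We have
$Z_0^*(x)=\frac1{2\sqrt\eps}e^{-2j\sqrt\eps|x|}$, so
$\delta\sum_xZ_0^*(x)=j\sqrt\eps\coth(j\sqrt\eps)\to1$. By \eqref{e:heat1},
$I_t\le C\delta^{-1}(1+t)^{-1/2}$. Lemma~\ref{l:gron} therefore applies with
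$\theta=\frac12$ and $v=C\delta^{-1}Z_0^*$. It gives
$\delta m_s\le C(1+s)^{-1/2}I_s$, and hence
\begin{equation}\label{e:pm}
  \delta\,(p_{t-s}*m_s)(x)\le C(1+s)^{-1/2}I_t(x),\qquad 0\le s\le t .
\end{equation}
Now let $t=\delta^{-2}\sigma$. By Lemma~\ref{l:mart}, \eqref{e:heat1} and
\eqref{e:pm},
\[
  \|J_t(x)\|_n^2\le CI_t(x)\Big(\int_0^t\frac{ds}{\sqrt{s(t-s)}}+1\Big)
  \le CI_t(x),
\]
with $C$ independent of $\sigma$. The measures with mass $\delta Z_0^*(x)$
at $\delta x$ converge weakly to a unit mass at $0$. By the local central
limit theorem, $I_t(x)\to\sP_\sigma(X)$ whenever $\delta x\to X$. This
proves \eqref{e:step}.

From here on constants may depend on $\sigma$. Then $I_t\le C$, and so
$\|Z_t^*(x)\|_n\le C$. For $\beta\in(0,1)$, Fourier inversion and
$|e^{iu}-1|\le2|u|^\beta$ give, for all $s\ge0$,
\[
  |p_s(x)-p_s(x')|\le C|x-x'|^\beta(1+s)^{-(1+\beta)/2}.
\]
With $\beta=\alpha$ this yields $|I_t(x)-I_t(x')|\le C(\delta|x-x'|)^\alpha$.
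Next let $f_s(y)=p_{t-s}(x-y)-p_{t-s}(x'-y)$. Bound one factor of $f^2$ by
the last display with $\beta=2\alpha$, and the other by
$p_{t-s}(x-y)+p_{t-s}(x'-y)$. Then \eqref{e:pm} gives
\[
  \delta\sum_yf_s(y)^2m_s(y)
  \le C|x-x'|^{2\alpha}(1+t-s)^{-1/2-\alpha}(1+s)^{-1/2}.
\]
Both the integral and the supremum of the right side over $s\in[0,t]$ are at
most $C|x-x'|^{2\alpha}t^{-\alpha}$. By Lemma~\ref{l:mart},
$\|J_t(x)-J_t(x')\|_n\le C(\delta|x-x'|)^\alpha$. Thus $Z^*_t$ satisfies
both bounds of Definition~\ref{d:near}.
\end{proof}

\section{Identifying the limit, proof of Proposition \ref{p:limit}}
\label{s:limit}

Write $(f,\varphi)=\int_\R f\varphi\,dX$ for functions on $\R$, and
$(f,\varphi)_\delta=\delta\sum_{x\in\Z}f(x)\varphi(\delta x)$ when $f$ is a
function on $\Z$.

We use the martingale characterization of the continuum SHE
\cite[Proposition 4.11]{BG}, which reads as follows. Let $Y$ be a random
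element of $C([0,\infty),C(\R))$ such that, for each $\bar T$ and some $a$,
\begin{equation}\label{e:growth}
  \sup_{T\le\bar T}\,\sup_{X\in\R}\,e^{-a|X|}\,\E\,Y_T(X)^2<\infty .
\end{equation}
For $\varphi\in C_c^\infty(\R)$ put
\[
  N_T=(Y_T-Y_0,\varphi)-\frac12\int_0^T(Y_S,\varphi'')\,dS,\qquad
  \Theta_T=\int_0^T(Y_S^2,\varphi^2)\,dS .
\]
If $N$ and $N^2-\Theta$ are local martingales in the filtration of $Y$ for
every such $\varphi$, then $Y$ has the law of the solution of the SHE started
from $Y_0$.

The following lemma takes the place of the key estimate. It gains a full
factor of $\delta$ over the bound $C\delta^{-1}$ that \eqref{e:size} gives
directly.

\begin{lemma}\label{l:avg}
For near equilibrium initial conditions, $\psi\in C_c^\infty(\R)$ and
$t\le\delta^{-2}\bar T$,
\[
  \Big\|\int_0^t(G_s,\psi)_\delta\,ds\Big\|_2\le C .
\]
\end{lemma}

\begin{proof}
Let $\tilde\psi(X)=\frac12(\psi(X)+\psi(X-\delta))$, so that
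$\frac12(G+G(\cdot+1),\psi)_\delta=(G,\tilde\psi)_\delta$. Pair
\eqref{e:prod} with $\psi$, integrate in time and rearrange:
\begin{equation}\label{e:four}
  \int_0^t(G_s,\psi)_\delta\,ds
  =(Q_0-Q_t,\psi)_\delta+\frac12\int_0^t(\Delta Q_s,\psi)_\delta\,ds
  +\int_0^t(G_s,\psi-\tilde\psi)_\delta\,ds+L_t ,
\end{equation}
where
\[
  L_t=\delta\sum_x\int_0^t
  \big[\psi(\delta x)Z_{s-}(x+1)+\psi(\delta x-\delta)Z_{s-}(x-1)\big]
  \,dM_s(x).
\]
Only sites with $|x|\le C\delta^{-1}$ contribute. At these sites
\eqref{e:unif} and \eqref{e:size} give $\|Z_s(x)\|_4\le C$,
$\|Q_s(x)\|_2\le C$ and $\|G_s(x)\|_2\le C\delta$.

The first term on the right of \eqref{e:four} is therefore bounded in $L^2$.
In the second, summation by parts moves $\Delta$ onto $\psi(\delta\,\cdot)$,
so the integrand has $L^2$ norm at most $C\delta^2$. The third integrand
obeys the same bound, because $|\psi-\tilde\psi|\le C\delta$. Since
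$t\le\delta^{-2}\bar T$, both integrals are bounded in $L^2$. Finally, the
martingales $M(x)$ are orthogonal, so \eqref{e:size} and H\"older's
inequality give
\[
  \E L_t^2\le C\delta^2\sum_{|x|\le C\delta^{-1}}\int_0^t\delta\,ds\le C .
  \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:limit}]
The bound \eqref{e:growth} follows from \eqref{e:unif} and Fatou's lemma.
Fix $\varphi\in C_c^\infty(\R)$. With $t=\delta^{-2}T$, define
\[
  N^\eps_T=(Z_t-Z_0,\varphi)_\delta
  -\frac12\int_0^t(\Delta Z_s,\varphi)_\delta\,ds,\qquad
  \Theta^\eps_T=\delta^2\int_0^t(Z_s^2,\varphi^2)_\delta\,ds .
\]
By summation by parts and \eqref{e:unif}, both are bounded in every $L^n$ as
$\eps\to0$. By \eqref{e:dSHE},
$N^\eps_T=\delta\sum_x\varphi(\delta x)M_t(x)$ is a martingale, and
\eqref{e:br} gives
\[
  \langle N^\eps\rangle_T=\big(1+O(\sqrt\delta)\big)\Theta^\eps_T
  -\frac\delta{2j}\int_0^t(G_s,\varphi^2)_\delta\,ds .
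\]
Lemma~\ref{l:avg} with $\psi=\varphi^2$ now shows that
$\|\langle N^\eps\rangle_T-\Theta^\eps_T\|_2\le C\sqrt\delta$.

Let $S<T$, and let $F$ be a bounded continuous function of finitely many
values of a path at times in $[0,S]$. Since $N^\eps$ and
$(N^\eps)^2-\langle N^\eps\rangle$ are martingales,
\begin{equation}\label{e:two}
\begin{gathered}
  \E\big[(N^\eps_T-N^\eps_S)F(\cZ^\eps)\big]=0,\\
  \E\big[\big((N^\eps_T)^2-\Theta^\eps_T-(N^\eps_S)^2+\Theta^\eps_S\big)
  F(\cZ^\eps)\big]=O(\sqrt\delta).
\end{gathered}
\end{equation}
These relations involve only the law of $\cZ^\eps$. By Skorokhod's
representation theorem we may assume that $\cZ^\eps\to Y$ almost surely
along the subsequence. The convergence is locally uniform, because $Y$ is
continuous. Also
$\delta^{-2}\Delta[\varphi(\delta\,\cdot)](x)-\varphi''(\delta x)\to0$
uniformly in $x$. Convergence of Riemann sums gives $N^\eps_T\to N_T$ and
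$\Theta^\eps_T\to\Theta_T$ almost surely, and the moment bounds upgrade this
to convergence in $L^2$. Passing to the limit in \eqref{e:two}, we find that
$N$ and $N^2-\Theta$ are martingales in the filtration of $Y$. The
martingale characterization completes the proof.
\end{proof}

\section{Remarks on the key estimate}\label{s:rem}

The key estimate of \cite[Lemma 4.8]{BG} and \cite{CST} rests on the
cancellation
\[
  \int_0^\infty\sum_x\nabla^+p_t(x)\,\nabla^-p_t(x)\,dt=0 .
\]
This is the noiseless case of Proposition~\ref{p:prod}. Indeed, replacing
$Z$ by $p$ in \eqref{e:prod} and summing over $x$ shows that the integrand
equals $-\frac d{dt}\sum_xp_t(x)p_t(x+1)$, and this last sum vanishes at
$t=0$ and as $t\to\infty$. The earlier proofs apply the cancellation to the
kernels in \eqref{e:mild} and then transfer it to $Z$. It is the transfer
that calls for regularity estimates and an iteration. We apply the
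cancellation to $Z$ directly. This does not give the pointwise bound on
conditional expectations proved in those papers, but it gives the space-time
average, which is all that the convergence theorem needs.

It matters that the two sites in $Q$ are distinct. For $Z(x)^2$ the product
rule produces the additional drift $\frac d{dt}\langle M(x)\rangle_t$, which
has the same order as the gradient terms. For $Z(x)Z(x+1)$ there is no such
correction. Apart from this, Lemma~\ref{l:avg} uses the model only through
the equation \eqref{e:dSHE}, the bound \eqref{e:size}, and a local fourth
moment bound.

\end{document}
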